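# Advection diffusion equation with a curved absorbing boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles from a steady point source drift and diffuse in the plane until they are absorbed at a wall. For a straight wall the flux at distance $r$ is known to decay as $r^{-3/2}e^{-\Phi_0}$, with the same exponent $\Phi_0$ as for a permeable wall. We determine the flux, up to a factor which converges to a positive constant, for every non-oscillating wall that borders an open sector. The power $-3/2$ holds if and only if the wall satisfies an integral test. For parabolic walls the power varies continuously. If the wall bends away more strongly than any parabola, the agreement of the exponents is broken by a correction which decays faster than any power. The results extend to surfaces of revolution in any dimension.

## 1 Introduction

This paper concerns the steady density $\rho$ of particles released at rate $\sigma_0$ from a point $\mathbf x_0$ of a connected open region $\Omega$. It satisfies

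$$
\mathbf v\cdot\nabla\rho-\nabla\cdot(\mathbf D\nabla\rho)=\sigma_0\,\delta(\mathbf x-\mathbf x_0), \tag{1.1}
$$

where the drift $\mathbf v\neq0$ and the positive definite diffusion tensor $\mathbf D$ are constant. Particles are removed on reaching the boundary, so $\rho$ obeys a Dirichlet condition. Our aim is to find, in two dimensions, the absorption flux $J_{\rm a}$ far along an unbounded curved part $\Gamma$ of the boundary, which we call the wall.

The main motivation is a result of Grant and Wilkinson [1]. They found that the fluxes onto absorbing and permeable straight lines share the exponential factor $e^{-\Phi_0}$, with prefactors $r^{-3/2}$ and $r^{-1/2}$ respectively. Flat boundaries can in fact be solved exactly. The hitting point on a line has the normal inverse Gaussian distribution [2], and Lee [3] gives the half-space kernel in every dimension, while leaving curved boundaries with drift aside. There are also results for finite absorbers [4] and for exit times from cones [5]. Since the ground beneath a fallout plume [6] is seldom flat, it is natural to ask which conclusions of [1] survive when an infinite wall is bent.

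A second motivation is that the problem joins two older theories. In the theory of one-dimensional diffusion with a moving boundary, a boundary growing as $\sqrt t$ is marginal, and integral tests decide whether slower ones matter [7–10]. Parabolic shapes are likewise marginal for directed walks [11]. In the theory of creeping waves, Airy functions describe the field behind a fixed convex body at short wavelength [12,13], and this idea has been applied formally at high Péclet number [14]. Our local profiles come from these two theories. Neither covers the present problem, in which there is diffusion along the wall, the curvature tends to zero, and errors must be controlled over an infinite length.

To state the results, define

$$
k=\tfrac12\sqrt{\mathbf v\cdot\mathbf D^{-1}\mathbf v},\qquad
\mathbf y=k\mathbf D^{-1/2}(\mathbf x-\mathbf x_0),\qquad
\mathbf e=\frac{\mathbf D^{-1/2}\mathbf v}{2k},\qquad r=|\mathbf y| .
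$$

All geometry below refers to the $\mathbf y$ plane. The exponent of [1] is $\Phi_0=r-\mathbf e\cdot\mathbf y$, and we define $A_{\rm a}$ by

$$
J_{\rm a}=A_{\rm a}\,e^{-\Phi_0}. \tag{1.2}
$$

We make two assumptions.

1. The wall does not oscillate: it has a parametrisation whose coordinates belong to a Hardy field (see section 2.2). This includes every unbounded branch of an algebraic curve, and every graph built from real powers, exponentials and logarithms. For large $r$ the wall then has a polar equation $\theta=\theta_w(r)$, and we can choose axes $(X,Y)$ so that $\theta_w\to0$.
2. For some $\omega\in(0,\pi/2)$ and all large $r$, the sector $\theta_w<\theta\le\theta_w+\omega$ lies in $\Omega$. The flux is measured from this side.

The rest of the boundary is arbitrary. The shape of the wall enters through

$$
b(r)=-2r^{3/2}\,\frac{d\theta_w}{dr},\qquad b_\infty=\lim_{r\to\infty}b=\lim_{\Gamma}\frac{Y}{\sqrt X}\in[-\infty,\infty].
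$$

Let $\nu(b)+\frac12$ be the lowest Dirichlet eigenvalue of $-d^2/du^2+u^2/4$ on $(b,\infty)$. Equivalently, $b$ is the largest zero of the parabolic cylinder function $D_{\nu(b)}$.

We call the wall *exposed* if $b_\infty<+\infty$. In this case we prove that

$$
\boxed{\;A_{\rm a}\sim C\,\frac{\sqrt{1+b^2}}{r}\,\exp\left[-\frac12\int^r\nu(b)\,\frac{dr'}{r'}\right].\;} \tag{1.3}
$$

We call it *sheltered* if $b_\infty=+\infty$. Let $s$ be arc length, let $\kappa$ be the curvature, counted positive when the wall bends away from the particles, and put $\hat b=4\kappa s^{3/2}$. In this case we prove that

$$
\boxed{\;A_{\rm a}\sim C\sqrt\kappa\,\exp\left[-(s-r)-\frac12\int^s\left(\nu(\hat b)+\frac12-\frac{\hat b^2}{4}\right)\frac{ds'}{s'}\right].\;} \tag{1.4}
$$

Here $0<C<\infty$, and $\sim$ means that the ratio tends to one. The remainder of the boundary affects only $C$. To our knowledge these formulae are new. They show, in particular, that the law $A_{\rm a}\sim Cr^{-3/2}$ holds if and only if

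$$
\int^\infty |Y(X)|\,X^{-3/2}\,dX<\infty . \tag{1.5}
$$

Section 2 removes the drift and collects the geometric facts which are needed. Section 3 gives a comparison method that turns approximate solutions into exact asymptotics. It is applied in section 4 to prove (1.3) and in section 5 to prove (1.4). Section 6 treats higher dimensions, and section 7 derives (1.5) and discusses examples. In estimates, $c$ and $C$ denote positive constants which may change from line to line, and the distance from the source is taken to be sufficiently large.

## 2 Particle density and flux in scaled coordinates

### 2.1 Permeable and straight boundaries

Substitution in (1.1) gives

$$
\rho=\frac{\sigma_0\,e^{\mathbf e\cdot\mathbf y}}{\sqrt{\det\mathbf D}}\,G(\mathbf y),\qquad (1-\Delta)G=\delta(\mathbf y),
$$

where $G$ is the Dirichlet Green's function. It is positive, continuously differentiable up to the distant part of $\Gamma$, and bounded by the free Green's function:

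$$
0<G\le G_0=\frac{K_0(r)}{2\pi}\le Cr^{-1/2}e^{-r}. \tag{2.1}
$$

Let $\mathbf n$ be the normal pointing into $\Omega$ and let $dl$ be the unscaled length element. Then

$$
J_{\rm a}\,dl=\sigma_0\,e^{\mathbf e\cdot\mathbf y}\,P\,ds,\qquad P=\partial_nG . \tag{2.2}
$$

Our walls have a limiting direction, so $ds/dl$ has a positive limit and $A_{\rm a}\sim Ce^rP$.

For a permeable wall, $P$ is replaced by $|\partial_nG_0-(\mathbf e\cdot\mathbf n)G_0|$. Unless the drift is parallel to the limiting direction, this gives $J_0\sim Cr^{-1/2}e^{-\Phi_0}$ for all of our walls.

For an absorbing line at scaled distance $\ell$ from the source, one image gives the known formula $P=\ell K_1(r)/\pi r$. Its large-$r$ form agrees with the amplitude in section 4.2 of the preprint of [1], except for a constant factor $\exp(x_0v_1/D_{11})$ which appears there. That factor comes from a sign in the first-passage density and should be omitted.

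### 2.2 Geometry of a non-oscillating wall

A Hardy field is a field of germs of real functions at $+\infty$ which is closed under differentiation. Its elements are eventually monotone and of constant sign. It can be enlarged to contain real algebraic functions, exponentials and antiderivatives of its elements [15]. We may therefore suppose that it contains $r$, $s$, their logarithms, $\theta_w$, $b$ and $\kappa$.

Let dots denote derivatives with respect to $\tau=\ln r$. Monotonicity has two consequences.

- If $f$ has a finite limit, each of its derivatives is monotone and integrable, and tends to zero.
- If $|f|$ lies between two powers of $r$, then $\dot f/f$ has a finite limit. By the first statement, every derivative of $f$ is then $O(|f|)$.

Any finite family of monotone integrable functions has a majorant $\delta(\tau)$ with

$$
\delta\ge e^{-\tau/3},\qquad |\dot\delta|,|\ddot\delta|\le\delta,\qquad \delta\to0,\qquad I(\tau):=\int_\tau^\infty\delta\,d\tau'<\infty . \tag{2.3}
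$$

To construct it, add their moduli to $e^{-\tau/3}$ on a half-line and convolve with $\operatorname{sech}\tau$.

The wall eventually stays in one quadrant, so $\theta_w$ has a limit, which we have set to zero. Hence $\dot\theta_w=-b/(2\sqrt r)\to0$ and $ds/dr\to1$. Define

$$
B=\sqrt{1+b^2},\qquad a=\sqrt r\,\theta_w=\frac12\int_0^\infty b(\tau+u)\,e^{-u/2}\,du . \tag{2.4}
$$

Then $a\to b_\infty$, which identifies $b_\infty$ with $\lim Y/\sqrt X$. Since $1\le B=o(\sqrt r)$, the ratio $\dot B/B$ has a limit $p_0\in[0,\frac12]$.

For an exposed wall,

$$
|\dot b|+|\ddot b|\le C\min(B,\delta B^2),\qquad B^2/r\to0,\qquad -CB^2\le a\le a_* \tag{2.5}
$$

with $a_*$ constant. The first bound follows from the two statements above, applied to $b$, and also to $1/b$ when $b_\infty=-\infty$. For the last, (2.4) shows that $a$ is bounded above, and that $|a|\le CB$ if $p_0<\frac12$. If $p_0=\frac12$, then $|a|\le\sqrt r\le B^2$.

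For a sheltered wall, differentiating the tangent angle $\theta_w+\arctan\dot\theta_w$ gives $4\kappa s^{3/2}\sim(1+2p_0)b$. Thus $\kappa$ is positive and decreasing, $\kappa s\to0$, and $\kappa s^{3/2}\to\infty$. For such walls we use $\tau=\ln s$ instead of $\ln r$, and put

$$
w=(2\kappa)^{-1/3},\qquad \lambda=w^2/s .
$$

The same two statements give

$$
\lambda\to0,\qquad w^3\ge s,\qquad \frac{dw}{ds}\ge0,\qquad
\left|\frac{d^j\lambda}{d\tau^j}\right|\le C\min(\lambda,\delta)\quad(j=1,2,3). \tag{2.6}
$$

## 3 Comparison method for an absorbing boundary

### 3.1 Upper and lower bounds for the flux

Let $\Pi=\{\tau\ge\tau_0\}$ be a closed curvilinear half-strip which avoids the source. It is bounded by the wall $\Gamma$, an outer edge $\Gamma'$, and a compact cross-section $\Sigma=\{\tau=\tau_0\}$ transverse to $\Gamma$. Apart from the wall, it lies in $\Omega$. Consider $C^2$ functions

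$$
U^\pm=(1\mp NI)\,U\pm V, \tag{3.1}
$$

where $N>0$ is constant, $U>0$ off the wall and $V\ge0$. Both $U$ and $V$ are to vanish on $\Gamma$ and at infinity. Suppose that, for large $\tau$,

- (a) $\pm(1-\Delta)U^\pm\ge0$ in $\Pi$;
- (b) $G+U=o(V)$ along $\Gamma'$;
- (c) $\partial_nU>0$ and $\partial_nV=o(\partial_nU)$ along $\Gamma$.

We show that these conditions imply

$$
P\sim C\,\partial_nU,\qquad 0<C<\infty. \tag{3.2}
$$

Take $\tau_0$ large. By Hopf's boundary point lemma, $G/U^+$ extends to a continuous positive function on $\Sigma$. On $\Gamma'$, condition (b) gives $U^-<0$ and $G\le U^+$. Hence $cU^-\le G\le CU^+$ on the boundary of $\Pi$, and by the maximum principle throughout $\Pi$. Taking normal derivatives shows that $P/\partial_nU$ lies between two positive constants.

### 3.2 Existence of the limit

To rule out oscillation we use a planar crossing argument, of the kind familiar from Lindelöf's theorem on asymptotic values. Suppose that

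$$
\liminf \frac{P}{\partial_nU}<C_1<C_2<C_3<\limsup \frac{P}{\partial_nU}.
$$

Increase $\tau_0$ until $C_1U^-\le C_2U^+$ in $\Pi$, which is possible by (3.1), and until $G<C_3U^+$ on $\Gamma'$. The sets

$$
\mathcal O_+=\{G>C_3U^+\},\qquad \mathcal O_-=\{G<C_1U^-\}
$$

are then disjoint and relatively open, and meet neither $\Gamma$ nor $\Gamma'$. Every component of either set meets $\Sigma$. Otherwise $G-C_3U^+$ or $C_1U^--G$ would have a positive interior maximum, contrary to (a).

By (c), there are successive wall points $\mathbf p_1,\mathbf p_2,\dots$ from which short normal segments enter $\mathcal O_+$ and $\mathcal O_-$ alternately. Join each $\mathbf p_j$ to $\Sigma$ by a simple arc within the corresponding set, stopping at its first point $\mathbf q_j$ on $\Sigma$.

This arc cuts off from $\Pi$ a bounded piece containing the corner $\Gamma\cap\Sigma$. The next arc starts outside that piece and cannot cross into it. So $\mathbf q_{j+1}$ lies further along $\Sigma$ than $\mathbf q_j$, and the points $\mathbf q_j$ converge. But $G/U^+$ is alternately above $C_3$ and below $C_2$ at these points. This contradicts its continuity on $\Sigma$ and proves (3.2).

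## 4 Flux onto an exposed boundary

### 4.1 The approximate solution

Use the coordinates $\tau=\ln r$ and $z=\sqrt r\,(\theta-\theta_w)$, and let $\Pi$ be the region $0\le z\le\omega\sqrt r$. The operator $r\partial_r$ at fixed $\theta$ becomes

$$
\mathcal D=\partial_\tau+\tfrac12(z+b)\partial_z .
$$

The polar form of the Laplacian gives the exact identity $(1-\Delta)(r^{-1/2}e^{-r}q)=r^{-3/2}e^{-r}\mathcal Lq$, where

$$
\mathcal Lq=2q_\tau+(z+b)q_z-q_{zz}-r^{-1}\left(\mathcal D-\tfrac12\right)^2q . \tag{4.1}
$$

For each $b$ let $h(z,b)$ be a positive multiple, fixed below, of $e^{u^2/4}D_{\nu(b)}(u)$ at $u=z+b$. It vanishes at $z=0$ and satisfies $-h_{zz}+(z+b)h_z=\nu h$. It is increasing, because $e^{-u^2/2}h_z$ decreases to zero. With $S=\exp(-\frac12\int^\tau\nu\,d\tau')$ we have

$$
\mathcal L(Sh)=S\left[2h_\tau-r^{-1}\left(\mathcal D-\frac{1+\nu}{2}\right)^2h\right]. \tag{4.2}
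$$

### 4.2 Estimates for the profile

Define

$$
g=e^{-Bz/4},\qquad \chi_1=g-g^8,\qquad \chi_2=(z+a-a_*)_+^M,
$$

where $M\ge3$ is a large fixed number. Both $\chi_1$ and $\chi_2$ are non-negative and vanish on the wall. We show that $\nu$ and $\dot\nu$ are bounded, that $h_z(0,b)/B$ has a positive limit, and that

$$
\begin{gathered}
c\min(1,Bz)\le h\le C(1+z)^m,\qquad |h_\tau|\le C\delta\,(B^2g+h+\chi_2),\\
|\mathcal D^jh|\le C\,(B^{2j}g+h+\chi_2)\qquad(j=1,2),
\end{gathered} \tag{4.3}
$$

with $m$ independent of $M$. The lower bound implies $h+g\ge c$.

*Finite $b_\infty$.* Take $h=e^{u^2/4}D_\nu(u)$. The simple eigenvalue $\nu(b)$ is analytic in $b$. As $u\to+\infty$ we have $e^{u^2/4}D_\nu(u)\sim u^\nu$, locally uniformly in complex $\nu$, and the $u$ derivative of this function is $\nu e^{u^2/4}D_{\nu-1}(u)$ [16]. With Cauchy's estimates in $\nu$, this gives

$$
|\partial_b^i\partial_z^jh|\le C(1+z)^{m-j}\qquad(i+j\le2)
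$$

for any fixed $m>\nu(b_\infty)$. For $M\ge m$ we have $(1+z)^m\le C(1+\chi_2)$. The assertions now follow from (2.5) and $h_z(0,b_\infty)>0$.

*The case $b_\infty=-\infty$.* Put $\beta=-b$, and for $0\le\nu\le\frac12$ define

$$
F(p,\nu)=\int_0^\infty\left(e^{pt-t^2/2}-\mathbf 1_{t<1}\right)t^{-\nu-1}\,dt .
$$

For $\nu>0$, integration by parts shows that $1-\nu F(-u,\nu)$ solves $-h''+uh'=\nu h$. This solution is increasing and polynomially bounded as $u\to+\infty$. It is therefore the required profile when $\nu F(\beta,\nu)=1$. For large $\beta$ this equation has a root in $(0,\frac12)$, which must be $\nu(b)$. Thus we take

$$
1-h=\nu F(\beta-z,\nu)=\frac{F(\beta-z,\nu)}{F(\beta,\nu)} .
$$

Laplace's method, centred at $t=p$, gives as $p\to+\infty$

$$
\ln F=\tfrac12p^2+\Lambda(p,\nu),\qquad \Lambda=\tfrac12\ln2\pi-(1+\nu)\ln p+O(p^{-2}).
$$

After the shift $t=p+t'$ one can differentiate under the integral, so the expansion may be differentiated in $p$ and $\nu$. The equation $\nu F=1$ then yields

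$$
\nu\sim\frac{\beta\,e^{-\beta^2/2}}{\sqrt{2\pi}},\qquad \nu_\beta=O(\beta\nu),\qquad \nu_{\beta\beta}=O(\beta^2\nu). \tag{4.4}
$$

For $z\le\beta/2$,

$$
\ln(1-h)=-\beta z+\tfrac12z^2+\Lambda(\beta-z,\nu)-\Lambda(\beta,\nu).
$$

Differentiating, we find $h_z(0,b)\sim\beta$, $h\ge1-e^{-\beta z/3}$, and

$$
|\partial_\beta^i\partial_z^j(1-h)|\le C\beta^{j-i}e^{-\beta z/2}\qquad(i+j\le2). \tag{4.5}
$$

For $z\ge\beta/2$ we have $p=\beta-z\le\beta/2$. The defining integral then gives $|\partial_\nu^i\partial_p^jF|\le Ce^{\beta^2/6}(1+|p|)^{1-j}$. Combined with (4.4), this shows that

$$
|\partial_\beta^i\partial_z^j(1-h)|\le Ce^{-\beta^2/4}(1+z)^{1-j}\qquad(i+j\le2). \tag{4.6}
$$

By (2.5), the bounds (4.5) give the terms containing $g$ in (4.3). The bounds (4.6) give the other terms, because $1+z\le C(B^2+\chi_2)$ and the factor $e^{-\beta^2/4}$ absorbs every power of $B$.

### 4.3 Upper and lower solutions

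We now add small corrections which dominate the error (4.2), in the spirit of Fife and McLeod [17]. Set

$$
\epsilon=\delta+B^2/r,\qquad \mathcal E=S\left[\epsilon B^2g+\delta(h+\chi_2)\right].
$$

Then $\epsilon\to0$ and $|\dot\epsilon|+|\ddot\epsilon|\le C\epsilon$. Since $r^{-1}\le\delta$, equations (4.2) and (4.3) give

$$
|\mathcal L(Sh)|\le C\mathcal E . \tag{4.7}
$$

We use one correction for each of the three terms of $\mathcal E$.

The first acts far from the wall. Because $z+a=\sqrt r\,\theta$, we have $2\mathcal D(z+a)=z+a$. Hence $\mathcal L(\delta S\chi_2)/(\delta S)$ is a polynomial in $(z+a-a_*)_+$ with bounded coefficients. Its leading coefficient is $M-\nu+2\dot\delta/\delta+o(1)$. For large $M$, using $h+g\ge c$,

$$
\mathcal L(\delta S\chi_2)\ge\delta S\left[\chi_2-C(h+g)\right]. \tag{4.8}
$$

The second acts near the wall. Direct differentiation, with $\chi_1\le2Bzg$, gives

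$$
\frac{\mathcal L(\epsilon S\chi_1)}{\epsilon S}
=B^2\left[\left(-\frac b{4B}-\frac1{16}\right)g+\left(4+\frac{2b}B\right)g^8\right]
+O\!\left(Bz+\frac{B^2(B+z)^2}{r}\right)g .
$$

This is at least $cB^2g$ for $z\le c_1B$, if $c_1$ is small. For finite $b_\infty$ the reason is that the square bracket exceeds $2$ at $z=0$. For $b_\infty=-\infty$ the reason is that it exceeds $g/6$ everywhere. When $z\ge c_1B$, all terms are $O(e^{-cB^2})$, while $h\ge c$ and $\epsilon e^{-cB^2}\le C\delta$. Thus, throughout $\Pi$,

$$
\mathcal L(\epsilon S\chi_1)\ge S\left[c\,\epsilon B^2g-C\delta h\right]. \tag{4.9}
$$

The third adjusts the amplitude. Since $\dot I=-\delta$,

$$
\begin{aligned}
\mathcal L(-ISh)&=2\delta Sh-I\mathcal L(Sh)-r^{-1}\left[2\delta\left(\mathcal D-\tfrac12\right)(Sh)+\dot\delta Sh\right]\\
&=2\delta Sh+o(\mathcal E).
\end{aligned} \tag{4.10}
$$

Choose $N_1$, then $N_2$, then $N$ sufficiently large. As $\epsilon B^2\ge\delta$, equations (4.7)–(4.10) imply

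$$
\mathcal L\left(N_1\delta S\chi_2+N_2\epsilon S\chi_1-NISh\right)\ge|\mathcal L(Sh)| .
$$

This is condition (a) for

$$
U=r^{-1/2}e^{-r}Sh,\qquad V=r^{-1/2}e^{-r}S\,(N_1\delta\chi_2+N_2\epsilon\chi_1).
$$

On the outer edge, $\chi_2\ge cr^{M/2}$, whereas $h$, $1/\delta$ and $1/S$ are bounded by powers of $r$ independent of $M$. With (2.1), this gives (b) for large $M$.

On the wall, $|\nabla z|\sim r^{-1/2}$, so that $\partial_nU\sim CBr^{-1}e^{-r}S$ and $\partial_nV=O(\epsilon)\,\partial_nU$. This gives (c), and (3.2) now proves (1.3).

## 5 Flux onto a sheltered boundary

### 5.1 The approximate solution

Use arc length $s$ and normal distance $n$, with $\tau=\ln s$ and primes denoting $d/ds$. The normals do not cross, because $\kappa>0$ and the total turning beyond a large $s$ is small. Let $\Pi$ be the region $0\le n\le\omega_1s$, where $\omega_1=\tan(\omega/2)$.

With $H=1+\kappa n$, we have $(1-\Delta)(e^{-s}q)=e^{-s}\mathcal Mq$, where

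$$
\mathcal Mq=(1-H^{-2})q+H^{-2}(2q_s-q_{ss})-q_{nn}-\frac\kappa Hq_n+\frac{\kappa'n}{H^3}(q_s-q). \tag{5.1}
$$

The leading part of this operator is $\mathcal M_0=2\partial_s-\partial_n^2+2\kappa n$.

Put $\zeta=n/w$. The classical Appell-type substitution $q=w^{-1/2}e^{-ww'\zeta^2/2}\psi(\zeta,s)$ gives

$$
w^2\mathcal M_0q=w^{-1/2}e^{-ww'\zeta^2/2}\left[2w^2\psi_s-\psi_{\zeta\zeta}+\zeta\psi-w^3w''\zeta^2\psi\right]. \tag{5.2}
$$

From $w^2=s\lambda$ and (2.6),

$$
0\le ww'=\tfrac12(\lambda+\dot\lambda)\to0,\qquad
-w^3w''=\tfrac14\lambda^2-\tfrac12\lambda\ddot\lambda+\tfrac14\dot\lambda^2=\mu+O(\lambda\delta), \tag{5.3}
$$

where $\mu=\lambda^2/4$.

Let $E(\mu)$ be the lowest Dirichlet eigenvalue of $\mathcal A=-\partial_\zeta^2+\zeta+\mu\zeta^2$ on $(0,\infty)$, and let $\phi(\zeta,\mu)$ be its positive normalised eigenfunction. The change of variable $u=\sqrt\lambda\,\zeta+\hat b$, with $\hat b=2\lambda^{-3/2}$, shows that

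$$
E=\lambda\left(\nu(\hat b)+\tfrac12-\tfrac14\hat b^2\right). \tag{5.4}
$$

Our approximate solution is $Th$, where in this section

$$
T=w^{-1/2}\exp\left(-\frac12\int^s\frac{E}{w^2}\,ds'\right),\qquad h=e^{-ww'\zeta^2/2}\,\phi(\zeta,\mu).
$$

### 5.2 Estimates for the profile

As $\mu\downarrow0$, the min–max principle shows that the eigenvalues of $\mathcal A$ decrease to those of the Airy operator. The spectral gap is therefore bounded below, and $E\to E_0=2.338\ldots$, where $-E_0$ is the first zero of $\mathrm{Ai}$.

Call a function *rapidly decaying* if it is $O(e^{-j\zeta})$ for every $j$, uniformly for small $\mu>0$. Suppose that $f(0)=0$, that $f$ is bounded in $L^2$, and that $(\mathcal A-E)f$ is rapidly decaying. The differential equation bounds $f$ on compact intervals. Beyond $\zeta=j^2+E+1$, the maximum principle bounds $|f|$ by a multiple of $e^{-j\zeta}$. Hence $f$ is rapidly decaying, and by the equation so are $f_{\zeta\zeta}$ and $f_\zeta$.

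Apply this successively to $\phi$, $\phi_\mu$ and $\phi_{\mu\mu}$, using

$$
(\mathcal A-E)\phi_\mu=(E_\mu-\zeta^2)\phi,\qquad
(\mathcal A-E)\phi_{\mu\mu}=2(E_\mu-\zeta^2)\phi_\mu+E_{\mu\mu}\phi .
$$

Here $E_\mu=\int\zeta^2\phi^2d\zeta$ and $E_{\mu\mu}=2\int\zeta^2\phi\phi_\mu d\zeta$. At each step the gap and the normalisation supply the $L^2$ bound.

Thus all three functions, with their first two $\zeta$ derivatives, decay rapidly, and $E_\mu$ and $E_{\mu\mu}$ are bounded. It also follows that $h$ converges, in $C^1$ on bounded intervals, to a positive multiple of $\mathrm{Ai}(\zeta-E_0)$.

### 5.3 Upper and lower solutions

Now set $\epsilon=\lambda\delta$. Since $w^2\partial_s=\lambda\partial_\tau$, equations (5.2) and (5.3) give $|w^2\mathcal M_0(Th)|\le C\epsilon Te^{-\zeta}$. The remaining part of the operator is

$$
\mathcal M-\mathcal M_0=(1-H^{-2}-2\kappa n)+2(H^{-2}-1)\partial_s-H^{-2}\partial_s^2-\frac\kappa H\partial_n+\frac{\kappa'n}{H^3}(\partial_s-1).
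$$

Acting on $Th$, each $\partial_s$ contributes a factor $O(w^{-2})$ and each $\partial_n$ a factor $O(w^{-1})$, and rapid decay is preserved. Also $\kappa n=\zeta/2w^2$ and $|\kappa'|\le C\kappa/s\le C\kappa w^{-2}$. Each of the five terms is therefore $O(w^{-4})Te^{-\zeta}$. By (2.3) and (2.6), $w^{-2}=\lambda s/w^4\le\lambda s^{-1/3}\le\epsilon$, so

$$
|w^2\mathcal M(Th)|\le C\epsilon T . \tag{5.5}
$$

Two corrections suffice here. With $\chi=1-e^{-\zeta}$, equation (5.1) gives, uniformly in $n\ge0$,

$$
w^2\mathcal M(\epsilon T\chi)=\epsilon T\left\{e^{-\zeta}+\left[w^2(1-H^{-2})-EH^{-2}\right]\chi+O(\lambda+w^{-2})\right\}.
$$

The square bracket increases with $\zeta$, and tends to $\zeta-E_0$ on bounded intervals. So the expression in braces is bounded below by a positive constant for small $\zeta$ and for $\zeta\ge4$. In between it is bounded, and $h\ge c$. Hence

$$
w^2\mathcal M(\epsilon T\chi)\ge\epsilon T\,(c-Ch). \tag{5.6}
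$$

Since $w^2\,dI/ds=-\epsilon$, we also have

$$
w^2\mathcal M(-ITh)=2\epsilon Th+o(\epsilon T). \tag{5.7}
$$

Choosing $N_1$ and then $N$ large, (5.5)–(5.7) give condition (a) for

$$
U=e^{-s}Th,\qquad V=N_1e^{-s}\epsilon T\chi .
$$

On the outer edge, $\zeta\ge\omega_1\sqrt s$ and $\epsilon\ge s^{-2/3}$, so $U=o(V)$. There we also have $r\sim s\sqrt{1+\omega_1^2}$ and $V=e^{-s+o(s)}$, so $G=o(V)$ by (2.1). This is (b).

On the wall, $\partial_nV=O(\epsilon)\,\partial_nU$, which is (c), and $\partial_nU\sim Ce^{-s}T/w$. Since $w^{-3/2}=\sqrt{2\kappa}$, equation (3.2) gives

$$
P\sim C\sqrt\kappa\,\exp\left(-s-\frac12\int^s\frac{E}{w^2}\,ds'\right). \tag{5.8}
$$

By (5.4), this proves (1.4).

Because $E=E_0+O(\lambda^2)$, the result simplifies whenever $\int^\infty\lambda\,d\tau<\infty$:

$$
A_{\rm a}\sim C\sqrt\kappa\,\exp\left[-(s-r)-2^{-1/3}E_0\int^s\kappa^{2/3}\,ds'\right]. \tag{5.9}
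$$

This has the form of a creeping wave [12] with imaginary wavenumber.

## 6 Flux onto a surface of revolution

Let $d\ge3$, and suppose that the scaled region is invariant under rotations about an axis. Suppose that its meridian section satisfies the two assumptions of section 1, with the origin at the image of the source, and that the limiting direction of $\Gamma$ is not parallel to the axis. The source and the drift remain arbitrary. We show that (1.3) and (1.4) hold with

$$
C\ \text{ replaced by }\ C(\varphi)\,r^{-(d-2)/2}, \tag{6.1}
$$

uniformly in the azimuth $\varphi\in S^{d-2}$, where $C(\varphi)$ is continuous and positive.

Let $R$ be the distance from the axis. Expand the Green's function in zonal harmonics $Z_l$ about the azimuth of the source:

$$
G=R^{-(d-2)/2}\sum_{l\ge0}G^{(l)}Z_l(\varphi).
$$

For a source on the axis only $l=0$ occurs. Otherwise each $G^{(l)}$ is a positive multiple of the minimal Green's function, in the meridian section, of

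$$
1-\Delta+c_lR^{-2},\qquad c_l=l(l+d-3)+\tfrac14(d-2)(d-4).
$$

In both cases, comparison with the free Green's function gives $G^{(l)}\le Cr^{-1/2}e^{-r}$.

After reducing $\omega$, we have $R\ge cr$ in $\Pi$. The extra potential adds $O(r^{-1})q$ to $\mathcal Lq$ and $O(\lambda/s)q$ to $w^2\mathcal Mq$. On the functions used above, these additions are $o(\mathcal E)$ and $o(\epsilon T)$ respectively. Sections 3–5 therefore apply to each mode, with the same function $U$.

It remains to sum the modes for a source off the axis. Take a small circle around the source in the meridian plane. Since $G$ is smooth on the tube swept out by this circle, $G^{(l)}\le\eta_lG^{(0)}$ on the circle, where $\eta_l$ decreases faster than any power of $l$. As $c_l\ge c_0$, the maximum principle extends this inequality to the exterior of the circle. The $Z_l$ grow only polynomially in $l$, so the normal derivative and the limit can be taken term by term, uniformly in $\varphi$.

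Similarly, $G\ge cR^{-(d-2)/2}G^{(0)}$ on the tube, and hence outside it, so the limit is positive. Finally, the true distance from the source differs from the meridian distance $r$ by a quantity converging uniformly to a continuous function of $\varphi$. The ratio of scaled to unscaled surface elements converges in the same way. Both are absorbed in $C(\varphi)$, which proves (6.1).

## 7 Discussion of results

Consider first whether the exponent is the same as for a permeable wall. For an exposed wall $\nu$ is bounded, so $A_{\rm a}$ lies between two powers of $r$. For a sheltered wall, $s-r$ is bounded below and the integral in (5.8) is $\int E\lambda^{-1}d\tau\gg\ln s$, so $A_{\rm a}$ decays faster than every power. Thus $\Phi_0$ describes the absorption flux up to algebraic factors *if and only if $Y/\sqrt X$ is bounded above along the wall*. In all cases $\ln A_{\rm a}=o(r)$.

Consider next the power $-3/2$. The function $\nu$ is strictly increasing, with $\nu(0)=1$. Its derivative is the squared boundary slope of the normalised eigenfunction. At $b=0$ this eigenfunction is proportional to $ue^{-u^2/4}$, so $\nu'(0)=\sqrt{2/\pi}$. By (1.3) and (1.4), the law $A_{\rm a}\sim Cr^{-3/2}$ requires $b_\infty=0$. Since $b$ has constant sign, the law then holds exactly when $\int^\infty|b|\,d\tau<\infty$. By (2.4) and Tonelli's theorem, this is equivalent to $\int^\infty|a|\,d\tau<\infty$, which is (1.5). The same integral appears in Uchiyama's test for survival probabilities in one dimension [8].

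For walls $Y=\gamma X^\alpha$ with $0<\alpha<1$ we have $b\sim2\gamma(1-\alpha)r^{\alpha-1/2}$. The table lists the exposed cases, together with one borderline example.

| Wall (particles lie above it) | $A_{\rm a}/C$ |
|---|---|
| $Y=\gamma X^\alpha$, $\ \alpha<\frac12$ | $r^{-3/2}$ |
| $Y=\gamma\sqrt X/\ln X$ | $r^{-3/2}(\ln r)^{-\gamma/\sqrt{2\pi}}$ |
| $Y=\gamma\sqrt X$ | $r^{-1-\nu(\gamma)/2}$ |
| $Y=\gamma X^\alpha$, $\ \frac12<\alpha<1$, $\ \gamma<0$ | $r^{\alpha-3/2}$ |

The remaining case, $\gamma>0$ and $\frac12<\alpha<1$, is given by (5.9). For $\alpha<\frac34$ it reduces to

$$
A_{\rm a}\sim CX^{\alpha/2-1}\exp\left[-\frac{\gamma^2(1-\alpha)^2}{2(2\alpha-1)}X^{2\alpha-1}-\frac{3E_0\,[\gamma\alpha(1-\alpha)]^{2/3}}{2^{1/3}(2\alpha-1)}X^{(2\alpha-1)/3}\right].
$$

The parabolic case makes the power depend on a Péclet number. For isotropic diffusion with coefficient $D$ above the wall $x_1=\sqrt{Lx_2}$, we have $\gamma^2=L|\mathbf v|/2D$. The zeros of the Hermite polynomials give $A_{\rm a}\sim Cr^{-2}$ at $\gamma^2=1$ and $A_{\rm a}\sim Cr^{-5/2}$ at $\gamma^2=3$. As a check, the function

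$$
D_\nu\!\left(2\sqrt r\sin\tfrac\theta2\right)D_{-\nu-1}\!\left(2\sqrt r\cos\tfrac\theta2\right),\qquad \nu=\nu(\gamma),
$$

is annihilated by $1-\Delta$ and vanishes on the parabola $2\sqrt r\sin(\theta/2)=\gamma$. Its normal derivative there is asymptotic to a multiple of $r^{-1-\nu/2}e^{-r}$, in agreement with (1.3).

There is one further threshold. When $b_\infty=-\infty$, the free solution has $\partial_nG_0\sim C|b|r^{-1}e^{-r}$. By (1.3) and (4.4), the ratio $P/\partial_nG_0$ has a positive limit, as simple ray theory would suggest, if and only if

$$
\int^\infty|b|\,e^{-b^2/2}\,\frac{dr}r<\infty .
$$

This has the form of the Kolmogorov–Petrovskii test. For the wall $Y=-\sqrt{2\gamma X\ln\ln X}$ it holds exactly when $\gamma>1$.

The method gives no rate of convergence, and it does not evaluate $C$, which depends on the whole region. It does not cover oscillating walls, channels of zero opening angle, or a singular diffusion tensor.

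To conclude, equations (1.3) and (1.4) give the far-field absorption flux for every non-oscillating wall bordering an open sector. The straight-wall law of [1] is the case in which the integral (1.5) converges. Outside that case, a wall whose slope and curvature both tend to zero can change the flux by a logarithm, a power or a stretched exponential.

## References

1. J. Grant and M. Wilkinson, Advection diffusion equation with absorbing boundary, *J. Stat. Phys.* **160**, 622 (2015); arXiv:1412.4720.
2. O. E. Barndorff-Nielsen, Normal inverse Gaussian distributions and stochastic volatility modelling, *Scand. J. Statist.* **24**, 1 (1997).
3. Y.-C. Lee, First-hitting location laws as boundary observables of drift–diffusion processes, *Phys. Rev. E* **114**, 024117 (2026); arXiv:2601.20095.
4. J. Choi, D. Margetis, T. M. Squires and M. Z. Bazant, Steady advection–diffusion around finite absorbers in two-dimensional potential flows, *J. Fluid Mech.* **536**, 155 (2005).
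5. R. Garbit and K. Raschel, On the exit time from a cone for Brownian motion with drift, *Electron. J. Probab.* **19**, no. 63 (2014).
6. D. L. Ermak, An analytical model for air pollutant transport and deposition from a point source, *Atmos. Environ.* **11**, 231 (1977).
7. L. Breiman, First exit times from a square root boundary, *Proc. Fifth Berkeley Symp.*, vol. II, part 2, 9 (1967).
8. K. Uchiyama, Brownian first exit from and sojourn over one sided moving boundary and application, *Z. Wahrsch. Verw. Gebiete* **54**, 75 (1980).
9. A. A. Novikov, On estimates and the asymptotic behavior of nonexit probabilities of a Wiener process to a moving boundary, *Math. USSR-Sb.* **38**, 495 (1981).
10. D. E. Denisov, G. Hinrichs, A. I. Sakhanenko and V. I. Wachtel, Crossing an asymptotically square-root boundary by the Brownian motion, *Proc. Steklov Inst. Math.* **316**, 105 (2022).
11. F. Iglói, I. Peschel and L. Turban, Inhomogeneous systems with unusual critical behaviour, *Adv. Phys.* **42**, 683 (1993).
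12. F. G. Friedlander and J. B. Keller, Asymptotic expansions of solutions of $(\nabla^2+k^2)u=0$, *Comm. Pure Appl. Math.* **8**, 387 (1955).
13. V. B. Philippov and A. B. Zayaev, Rigorous justification of the Friedlander–Keller formulas, *J. Soviet Math.* **32**, 134 (1986).
14. S. J. Chapman, J. M. H. Lawry and J. R. Ockendon, Ray theory for high-Péclet-number convection-diffusion, *SIAM J. Appl. Math.* **60**, 121 (1999).
15. M. Rosenlicht, Hardy fields, *J. Math. Anal. Appl.* **93**, 297 (1983).
16. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, chapter 12, Cambridge University Press (2010).
17. P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Rational Mech. Anal.* **65**, 335 (1977).
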